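\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\twomat}[4]{\left(\begin{array}{cc}{#1}&{#2}\\{#3}&{#4}\end{array}\right)}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Beta function versus finite equivalence for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine exactly which beta functions satisfy the finite equivalence conjecture of Parry and Tuncel.
Write the beta function of a Markov chain as the spectral radius $\beta(x)$ of a matrix of Laurent polynomials.
If $s\mapsto\beta(e^s)$ extends holomorphically to a tube of constant width, then all irreducible chains with this
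beta function are finitely equivalent. If it does not, they fall into infinitely many finite equivalence classes.
\end{abstract}

\end{frontmatter}
Throughout, $R=\Z[x_1^{\pm1},\ldots,x_d^{\pm1}]$, and $R^+$ consists of the elements of $R$ with non-negative coefficients.
We write $x^m=x_1^{m_1}\cdots x_d^{m_d}$ and $e^s=(e^{s_1},\ldots,e^{s_d})$, and use the maximum norm on vectors.
A square matrix $A$ over $R^+$ is called irreducible if $A(x)$ is irreducible for $x$ in the orthant $\Omega=(0,\infty)^d$.
Its beta function is the spectral radius $\beta_A(x)=\rho(A(x))$. Being a simple eigenvalue, this is real-analytic on $\Omega$.

Two irreducible finite-state Markov chains are \textit{finitely equivalent} if both are images of a third one under
finite-to-one, measure-preserving block codes. Without the measures, this relation is classified by topological
entropy \cite{Parry}. For a chain with transition matrix $P$, the counterpart of entropy is the function
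$\beta_P(t)=\rho(P^{\circ t})$, $t\in\R$, where $P^{\circ t}$ is the Hadamard power, with zero entries kept at zero \cite{Tuncel}.
Parry and Tuncel showed (\cite{PT}, see also \cite{MT93}) that $P$ and $Q$ are finitely equivalent if and only if
$P^{\circ t}F(t)=F(t)Q^{\circ t}$ for some non-zero matrix $F(t)$ whose entries are non-negative integer combinations of
exponentials $a^t$, $a>0$. In that case $\beta_P=\beta_Q$.

These statements translate into polynomials as follows. Take free generators $p_1,\ldots,p_d$ of a multiplicative group
containing the non-zero entries of $P$ and $Q$, and replace each $p^m$ by $x^m$. This gives matrices $A$ and $B$ over $R^+$.
Sorting the bases $a$ by cosets of the group shows that $P$ and $Q$ are finitely equivalent precisely when
\be
AF=FB\quad\mbox{for some non-zero matrix $F$ over $R^+$}.\label{eq:fe}
\ee
We take (\ref{eq:fe}) as the definition of finite equivalence for arbitrary irreducible matrices over $R^+$.
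Moreover, $\beta_P=\beta_Q$ if and only if $\beta_A=\beta_B$. Indeed, the square-free part of the product of the two
characteristic polynomials has non-zero discriminant at some point $(p_1^t,\ldots,p_d^t)$. If $\beta_A$ and $\beta_B$ agree at that
point, they agree nearby, and hence on $\Omega$.

Parry and Tuncel conjectured in \cite{PT} that chains with the same beta function are always finitely equivalent.
Marcus and Tuncel found counterexamples, using invariants attached to the faces of the weight-per-symbol polytope \cite{MT91}.
They later proved that the conjecture does hold if one of the two chains is Bernoulli \cite{MT93}.
Einsiedler, Mouat and Tuncel \cite{EMT} gave a criterion for a module of polynomial vectors to contain a positive element,
which can be applied to the solutions of $AF=FB$ for a given pair. These results leave open which beta functions actually
determine their finite equivalence class.

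This note answers that question. Call $\beta_A$ \textit{uniformly analytic} if, for some $\delta>0$, the function
$s\mapsto\beta_A(e^s)$ extends holomorphically to the tube
$$
\{s\in\C^d:\ \|{\rm Im}\,s\|<\delta\}.
$$
Changing the generators $p_j$, or enlarging their group, composes this function with a surjective real linear map,
and so does not affect the property.

The inequivalent chains will be obtained by interleaving $k$ independent copies of one chain. For an $n\times n$ matrix $A$,
consider the matrix indexed by $k$-tuples whose only non-zero entries are
$$
A_{i_1j}\quad\mbox{in row $(i_1,i_2,\ldots,i_k)$ and column $(i_2,\ldots,i_k,j)$}.
$$
If $r$ and $l$ are right and left Perron vectors of $A(x)$, then $r^{\otimes k}$ and $l^{\otimes k}$ are right and left eigenvectors
of this matrix, for the eigenvalue $\beta_A(x)$. Since both are positive, the matrix is a direct sum of irreducible blocks,
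each with beta function $\beta_A$. When $A_{ij}\ne0$ one can pass from $(i,\ldots,i)$ to $(j,\ldots,j)$ in $k$ steps, so a single block
contains all constant tuples. We call this block $A^{[k]}$. Thus $A^{[1]}=A$, and if $A$ comes from a Markov chain, so does $A^{[k]}$.
For primitive $A$ the block is the whole matrix and is primitive, because its $k$th power is $A^{\otimes k}$.

\begin{theorem}
Let $A$ be an irreducible matrix over $R^+$.

(a) If $\beta_A$ is uniformly analytic, then any two irreducible matrices over $R^+$ with beta function $\beta_A$ are finitely equivalent.

(b) If $\beta_A$ is not uniformly analytic, then no two of the matrices $A^{[1]},A^{[2]},A^{[3]},\ldots$ are finitely equivalent,
although all have beta function $\beta_A$.
\end{theorem}

In particular, the conjecture holds for a given chain if and only if that chain is finitely equivalent to the interleaving
of two independent copies of itself.

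A Laurent polynomial is uniformly analytic, so part (a) contains the Bernoulli theorem of \cite{MT93}.
Part (a) also applies whenever all entries of $A$ have the same Newton polytope. In that case $A(x)/A_{11}(x)$ stays in a compact set
of positive matrices. A complex shift of $s$ by a small $\theta$ changes the entries of $A(e^s)$ by a relative amount $O(\|\theta\|)$,
and the Perron root is holomorphic near that compact set.

A further consequence concerns the group $\Delta$ generated by the ratios of weights of closed walks of equal length,
where each monomial term of $A_{ij}$ counts as an edge. The conjecture is true whenever $\Delta$ is cyclic.
To see this, let $x^m$ generate $\Delta$, fix a closed walk of length $k_0$ and weight $x^{k_0c}$, and put $w=x^{m/k_0}$.
Every $\trace(x^{-c}A)^k$ is then a Laurent polynomial in $w$, and by Newton's identities so is every coefficient of the
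characteristic polynomial of $x^{-c}A$. Hence $\beta_A=x^cb(w)$, where $b$ is an algebraic function of one variable that is analytic on
$(0,\infty)$. Having finitely many singularities, $b$ continues to a sector around the positive axis.

Rank two is already different. For
\be
A=\twomat{1}{x}{x}{y}\quad\mbox{we have}\quad(2\beta_A-1-y)^2=(1-y)^2+4x^2.\label{eq:ex}
\ee
The right-hand side has a simple zero at $y=1+2ix$, whose argument tends to $0$ with $x$. It is therefore not the square of a
holomorphic function on any tube, and part (b) applies.

The theorem does not list the classes in case (b). In general they cannot be told apart by the lengths and weights of closed walks,
since a chain need not even be finitely equivalent to its time reversal. Let
$$
A=\left(\begin{array}{ccc}1&x&0\\0&y&x\\x&0&y^2\end{array}\right)
$$
and suppose that $AF=FA^T$ as in (\ref{eq:fe}). With indices modulo 3, this reads
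$$
(A_{ii}-A_{jj})F_{ij}=x\,(F_{i,j+1}-F_{i+1,j}).
$$
Setting $y=1$ shows that $F_{ij}(x,1)$ depends only on $i+j$. As no terms cancel, the same is true of the lowest power of $x$ in $F_{ij}$.
The lowest power of $x$ in all of $F$ therefore occurs in an entry with $i\ne j$. For that entry it appears on the left-hand side
but not on the right, a contradiction.

\bigskip

We turn to the proof of Theorem 1. Part (a) rests on three lemmas about behaviour near the boundary of $\Omega$,
which we describe in monomial coordinates.

A \textit{chart} is a system of coordinates $z_j=x^{m^{(j)}}$, where $m^{(1)},\ldots,m^{(d)}$ is a basis of $\Q^d$ and each $x_i$ is a
Laurent monomial in $z$, together with the region $\sigma=\{x\in\Omega: z\in(0,1]^d\}$. In the variable $s=\log x$ this region is a closed
simplicial cone. The $2^d$ charts $z_j=x_j^{\pm1}$ cover $\Omega$. To \textit{refine} a chart is to cover it by finitely many charts
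$z'$, in each of which every $z_j$ is a monomial in $z'$ with non-negative integer exponents.
Any finite set of monomials can be made totally ordered under divisibility by refining. To do so, cut the cone along the hyperplanes
on which two of the monomials are equal, triangulate the pieces, and take roots of the new coordinates to clear denominators.

A function is \textit{tame} on a chart if it equals $z^ag(z)$ there, with $a\in\Z^d$ and $g$ real-analytic on an open box containing
the cube $[0,1]^d$. It is a \textit{unit} if, in addition, $g$ can be taken positive on the closed cube.
Both properties survive refinement. Tame functions form a ring, and products and quotients of units are units.
After refinement, a finite sum of units is a unit, and in particular so is any non-zero element of $R^+$.

We also need that, after refinement, a non-zero tame function can be written with $g(0)\ne0$. By Dickson's lemma the Taylor series of $g$
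at $0$ has finitely many monomials that are minimal under divisibility. Once these are totally ordered, the series becomes a monomial $z^b$
times a series with non-zero constant term. The derivatives $\partial_j^kg$ with $k<b_j$ then vanish on the hyperplane $z_j=0$ near the
origin, hence throughout the box, and so $g/z^b$ is analytic on the box.

\begin{lemma}
If $\beta_A$ is uniformly analytic, then $\Omega$ is covered by finitely many charts on which $\beta_A$ is tame.
\end{lemma}
\textit{Proof.}
We combine the monodromy argument familiar from the Abhyankar--Jung theorem with Cauchy's formula.
Let $A$ be $n\times n$, and let $D\ne0$ be the discriminant of the square-free part $\mu$ of its characteristic polynomial.
Cover $\Omega$ by finitely many charts in which $D=z^aD_0(z)$, with $D_0$ a polynomial and $D_0(0)\ne0$.
In one such chart, choose $b$ so that $z^{-b}A$ is polynomial in $z$. Introduce $v_j=z_j^{1/n!}$, and write
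$$
G(v)=z^{-b}\beta_A,\qquad E(v)=D_0(z).
$$
By hypothesis, $G$ is holomorphic on a product of sectors $|\arg v_j|<\delta'$. The function $G$ and all its analytic continuations are
eigenvalues of $z^{-b}A$, so they are bounded on bounded sets.

Fix $v^*\in[0,1]^d$ and write $v=(u,y)$, where $u$ collects the coordinates that vanish at $v^*$.
The polynomial $E(0,y)$ is non-zero. Choose a closed polydisc $U$ centred at $y^*$ and contained in the sectors, such that $E(0,y)$ has no
zero on its distinguished boundary $\Gamma$. This is achieved by choosing small radii for which one term in the expansion of $E(0,y)$
about $y^*$ dominates all the others together. Then choose $\varepsilon>0$ such that $E(u,y)\ne0$ for $\|u\|<\varepsilon$ and $y\in\Gamma$.

Fix $y\in\Gamma$. In the coordinates $u_j^{n!}$, the roots of $\mu$ form an unramified covering, of degree at most $n$, of a product of
punctured discs. Each monodromy permutation has order dividing $n!$, so the covering becomes trivial in the coordinates $u_j$.
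Hence $G(\cdot,y)$ extends from the sectors to the product of the punctured discs $0<|u_j|<\varepsilon$.
It is bounded there, uniformly in $y$, and so extends to the polydisc $\|u\|<\varepsilon$. By Vitali's theorem the extension depends
continuously on $y\in\Gamma$.

Now take the Cauchy integral of this extension over $\Gamma$ in the variables $y$. It is holomorphic for $\|u\|<\varepsilon$ and $y$ in the
interior of $U$, and it equals $G$ when $u$ lies in the sectors. Thus $G$ extends analytically to a neighbourhood of each point of the cube.
These extensions agree on overlaps, since they agree at points with positive coordinates. So $\beta_A$ is tame in the chart $v$.
\qed

The next lemma carries this property from the eigenvalue to the eigenvectors of any matrix having that eigenvalue.
The reduction step in its proof is Perron complementation \cite{Meyer}. What has to be shown is that a suitable pivot always exists.

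\begin{lemma}
Let $B$ be irreducible over $R^+$, and let $\beta_B$ be tame on a chart. After refinement, the ratios of the entries of a right Perron
vector of $B$ are units. The same holds for a left Perron vector.
\end{lemma}
\textit{Proof.}
By transposition it is enough to treat right vectors. We prove a more general statement by induction on $n$.
Let $e_1,\ldots,e_n$ be tame. Let each $b_{ij}$, $i\ne j$, be zero or a unit, with the non-zero ones forming a strongly connected digraph.
If positive functions $r_1,\ldots,r_n$ on the chart satisfy
\be
e_ir_i=\sum_{j\ne i}b_{ij}r_j,\qquad i=1,\ldots,n,\label{eq:sys}
\ee
then after refinement all $r_i/r_j$ are units. The lemma is the case $e_i=\beta_B-B_{ii}$, $b_{ij}=B_{ij}$.

For $n=1$ there is nothing to prove. For $n\ge2$, (\ref{eq:sys}) shows that every $e_i$ is positive. Refine so that $e_i=z^{a_i}g_i$ with
$g_i(0)\ne0$. Then $g_i\ge0$ on the cube and $g_i(0)>0$. The numbers $b_{ij}r_j/(e_ir_i)$ form a stochastic matrix with zero diagonal.
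In their product along a simple cycle $\gamma$ the $r_i$ cancel, which leaves
$$
p_\gamma=\prod_{(i,j)\in\gamma}\frac{b_{ij}}{e_i}=z^{c_\gamma}\,\frac{u_\gamma(z)}{\prod_{i\in\gamma}g_i(z)},
$$
with $u_\gamma$ analytic and positive on the cube. Since $p_\gamma\le1$ near $z=0$, the vector $c_\gamma$ has no negative entry.

At any point of the chart, following the most probable transition out of each state produces a simple cycle with $p_\gamma\ge n^{-n}$.
The $p_\gamma$ therefore cannot all tend to zero as $z\to0$, and some cycle has $c_\gamma=0$. For this cycle, $p_\gamma\le1$ gives
$\prod_{i\in\gamma}g_i\ge u_\gamma>0$ on the whole closed cube. Hence $e_i$ is a unit for every $i$ on the cycle.

Renumber so that $e_n$ is a unit, and substitute $r_n=\sum_{j<n}b_{nj}r_j/e_n$ into the other equations.
We obtain a system (\ref{eq:sys}) of size $n-1$, with coefficients
$$
e_i'=e_i-\frac{b_{in}b_{ni}}{e_n},\qquad b_{ij}'=b_{ij}+\frac{b_{in}b_{nj}}{e_n}.
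$$
The $e_i'$ are tame, the $b_{ij}'$ are zero or units after refinement, and the digraph is still strongly connected.
By induction the ratios of $r_1,\ldots,r_{n-1}$ are units after refinement. Then $r_n/r_1$ is a sum of units, and one more refinement
finishes the proof.
\qed

Some hypothesis on the eigenvalue is needed here. For the matrix (\ref{eq:ex}), the ratio $r_2/r_1=(\beta_A-1)/x$ equals $1$ at $y=1$,
but is asymptotic to $1/x$ at $y=2$ as $x\to0$. In contrast, a function that is a unit on each chart of a finite cover has a logarithm
that is Lipschitz in $s$, because $z_j\partial_j\log g$ is bounded on the cube.

The last lemma replaces an analytic solution of a linear system by a polynomial one. It is a local-to-global statement of the kind
proved in \cite{EMT}, and we give a direct proof of the form we need. For a real Laurent polynomial $p$, let $|p|_*$ be the polynomial
obtained by taking absolute values of the coefficients.

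We use Handelman's theorem (\cite{Handelman}, see also \cite{DT}). Suppose that for every face of the Newton polytope of $p\ne0$,
the polytope itself included, the terms of $p$ on that face have a strictly positive sum throughout $\Omega$.
The theorem states that $qp$ then has non-negative coefficients for some $q\ne0$ with non-negative coefficients.
The hypothesis is satisfied if
\be
p\ge c\,|p|_*\quad\mbox{on $\Omega$, for some $c>0$},\label{eq:hand}
\ee
since (\ref{eq:hand}) passes to each face on letting $s$ tend to infinity in a direction exposing that face.
Fractional exponents are covered too, by a substitution $x_j\mapsto x_j^L$.

\begin{lemma}
Let $\Phi$ be a matrix over $R$ with $N$ columns, and let $f:\Omega\to(0,\infty)^N$ satisfy $\Phi f=0$.
Suppose that $\Omega$ is covered by finitely many charts on each of which all $f_i$ are units.
Then $\Phi F=0$ for some non-zero $F\in(R^+)^N$.
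\end{lemma}
\textit{Proof.}
First we work in a single chart $\sigma$. Write $f_i=z^{a_i}h_i(z)$, with $h_i$ analytic and positive on the cube.
Multiplying $\Phi\,{\rm diag}(z^{a_i})$ by a monomial gives a matrix $\Psi$ over $\R[z]$ with $\Psi h=0$.
Let $g^1,\ldots,g^p$ generate the kernel of $\Psi$ in $\R[z]^N$.

For each $z^*$ in the cube, the ring $\R[[z-z^*]]$ is flat over $\R[z]$ (\cite{Matsumura}, Theorem 8.8).
The Taylor series of $h$ at $z^*$ is therefore a combination of the $g^k$ with power series coefficients.
Taking constant terms, we find a real combination of the $g^k$ that equals $h(z^*)$ at $z^*$, and so has positive entries near $z^*$.
A partition of unity gives a combination with continuous coefficients that is positive on the whole cube.
By the Weierstrass theorem, these coefficients can be replaced by polynomials.
We obtain $g\in\R[z]^N$ with $\Psi g=0$ and all $g_i>0$ on the cube. Put
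$$
F_i^\sigma=z^{a_i}g_i(z).
$$
This defines a solution of $\Phi F^\sigma=0$ on all of $\Omega$, whose entries are real Laurent polynomials in fractional powers of $x$.
On $\sigma$ it satisfies $F_i^\sigma\ge c_0f_i$. Here and below, the positive constants are chosen to serve for all $i$ and all the charts.

Next we bound $F^\sigma$ outside its chart. Let $M_\sigma=\max(1,z_1,\ldots,z_d)$. Replacing each $z_j$ by $\min(z_j,1)$ moves a point
of $\Omega$ into $\sigma$, and changes $s$ by $O(\log M_\sigma)$. As noted above, $\log f_i$ is Lipschitz in $s$.
It follows that $z^{a_i}/f_i$ is bounded on $\Omega$ by a constant times a power of $M_\sigma$. The same is true of $|g_i|_*$, so that
\be
|F_i^\sigma|_*\le C\,M_\sigma^{\kappa}\,f_i\quad\mbox{on $\Omega$},\label{eq:growth}
\ee
for some $C$ and $\kappa$. Also choose $\eta>0$ such that, for every chart, all $g_i$ remain positive on $[0,1+\eta]^d$.

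To glue the solutions, take an integer $K\ge\kappa$ and set
$$
w_\sigma=1+z_1^K+\cdots+z_d^K,\qquad H=\sum_\sigma\frac{F^\sigma}{w_\sigma}.
$$
Fix $x\in\Omega$. A chart containing $x$ contributes at least $c_0f_i/(d+1)$ to $H_i$. Any chart with $M_\sigma\le1+\eta$ contributes
a positive amount. Since $w_\sigma\ge M_\sigma^K$, each remaining chart contributes at least $-C(1+\eta)^{\kappa-K}f_i$,
by (\ref{eq:growth}). For large $K$ we therefore have $H_i\ge c_1f_i$ on $\Omega$, with $c_1>0$.
On the other hand, (\ref{eq:growth}) gives $\sum_\sigma|F_i^\sigma|_*/w_\sigma\le C_1f_i$.

Let $W=\prod_\sigma w_\sigma$. The entries of $WH$ are Laurent polynomials in fractional powers of $x$, and
$$
|WH_i|_*\le W\sum_\sigma\frac{|F_i^\sigma|_*}{w_\sigma}\le\frac{C_1}{c_1}\,WH_i.
$$
Thus each entry satisfies (\ref{eq:hand}). Multiplying $WH$ by the product of the $N$ multipliers given by Handelman's theorem,
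we get a non-zero solution with non-negative real coefficients.

It remains to make exponents and coefficients integral. Split the solution according to the class of the exponent in $\Q^d/\Z^d$.
Because $\Phi$ is over $R$, each part is again a solution, and a monomial multiple of a non-zero part has integer exponents.
Its non-zero coefficients form a strictly positive solution of a finite system of homogeneous linear equations over $\Z$.
Such a system also has a strictly positive integer solution, and this gives $F$.
\qed

\textit{Proof of Theorem 1(a).}
Let $B$ and $B'$ be irreducible, with beta function $\beta=\beta_A$. Let $r$ be the right Perron vector of $B$ and $l$ the left Perron
vector of $B'$, normalised by $r_1=l_1=1$. By Lemmas 1 and 2, $\Omega$ is covered by finitely many charts on which all $r_i$ and $l_j$
are units. The matrix $f$ with entries $f_{ij}=r_il_j$ satisfies
$$
Bf=\beta f=fB'.
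$$
Applying Lemma 3 to the $R$-linear map $F\mapsto BF-FB'$ gives a non-zero $F$ over $R^+$ with $BF=FB'$.
\qed

\textit{Proof of Theorem 1(b).}
Suppose that $A^{[k]}F=FA^{[h]}$, with $k>h\ge1$ and $F\ne0$ over $R^+$. We show that $\beta_A$ is uniformly analytic.
An equation $A^{[h]}F=FA^{[k]}$ is handled in the same way, using left Perron vectors.

Let $r$ be a right Perron vector of $A(x)$, and restrict its tensor powers to the index sets of $A^{[h]}$ and $A^{[k]}$.
Then $Fr^{\otimes h}$ is a non-zero, non-negative eigenvector of the irreducible matrix $A^{[k]}(x)$.
It is therefore a positive multiple of $r^{\otimes k}$. Since $k\ne h$, we can rescale $r$ at each $x$ so that
$Fr^{\otimes h}=r^{\otimes k}$. The rows indexed by constant tuples now read
\be
r_i^k=\sum_{J,m}G_{iJm}\,x^m\,r_{j_1}\cdots r_{j_h},\label{eq:fix}
\ee
where $J=(j_1,\ldots,j_h)$ and the $G_{iJm}$ are finitely many non-negative constants.

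For each $x\in\Omega$, equation (\ref{eq:fix}) has only one positive solution. Indeed, if $r'$ is another and $M=\max_ir_i'/r_i$,
then $M^k\le M^h$, so $M\le1$, and the roles of $r$ and $r'$ can be exchanged. This is the usual contraction property of positive maps
of degree less than one \cite{Bushell}. We need a complex version of it, with constants independent of $x$.

Fix $s\in\R^d$. At $x=e^s$, the numbers $\pi_i(J,m)=G_{iJm}x^mr_{j_1}\cdots r_{j_h}/r_i^k$ form a probability distribution for each $i$.
For $\theta\in\C^d$ and $\xi\in\C^n$ near zero, define
$$
T_\theta(\xi)_i=\frac1k\log\sum_{J,m}\pi_i(J,m)\exp(m\cdot\theta+\xi_{j_1}+\cdots+\xi_{j_h}).
$$
If $T_\theta(\xi)=\xi$, then the vector with entries $r_i(e^s)e^{\xi_i}$ solves (\ref{eq:fix}) at $x=e^{s+\theta}$.

Let $L\ge1$ bound $\sum_j|m_j|$ for all exponents $m$ in (\ref{eq:fix}). Choose $\omega\in(0,\log2)$ so small that
$$
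\lambda=\frac{e^\omega}{2-e^\omega}<\frac kh.
$$
Put $\varepsilon=\omega/(2h)$, and choose $\delta>0$ with $L\delta\le\omega/2$ and $\lambda(L\delta+h\varepsilon)\le k\varepsilon$.
None of these constants depends on $s$.

For $\|\theta\|\le\delta$ and $\|\xi\|\le\varepsilon$, every exponent in the definition of $T$ has modulus at most $\omega$.
The sum is then within $e^\omega-1<1$ of $1$, so the principal logarithm is defined. The differential of $T$ is bounded by
$$
\frac\lambda k\left(L\|d\theta\|+h\|d\xi\|\right).
$$
Since $T_0(0)=0$, the map $T_\theta$ sends the ball $\|\xi\|\le\varepsilon$ into itself, and contracts it by the factor $\lambda h/k<1$.
Its fixed point $\xi(\theta)$ is the uniform limit of the iterates of $0$. It is therefore holomorphic for $\|\theta\|<\delta$,
and real for real $\theta$.

By uniqueness in (\ref{eq:fix}), $r_i(e^{s+\theta})=r_i(e^s)e^{\xi_i(\theta)}$ for real $\theta$ with $\|\theta\|<\delta$.
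Hence $\beta_A=\sum_jA_{1j}r_j/r_1$, as a function of $\log x$, extends holomorphically to the polydisc of radius $\delta$ about $s$.
Any two of these extensions agree where their polydiscs overlap, because the overlap is convex and contains an open set of real points.
The polydiscs cover the tube $\|{\rm Im}\,s\|<\delta$, so $\beta_A$ is uniformly analytic.
\qed

\end{document}
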